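\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the intersection axioms\\ in integral Bott-Chern cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bF}{\overline{F}{}}
\newcommand{\tX}{\tilde{X}}
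\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Wu's theorem that integral and rational Bott-Chern cohomology satisfy Grivaux's axioms. Classes are represented by differential forms depending on one real parameter, so that the product is the wedge product. The four axioms which pull back the direct image of a submanifold all follow from one deformation lemma.
\end{abstract}

Manifolds are complex, second countable and of pure dimension, and they need not be compact. Maps and vector bundles are holomorphic, and submanifolds are closed. The letter $\Lambda$ stands for $\Z$ or $\Q$.

\section{Introduction}

A coherent sheaf on a compact complex manifold may have no resolution by vector bundles \cite{Voi}, so its Chern classes cannot be defined as in projective geometry. Grivaux \cite{Gri} constructed them in every rational cohomology theory with a good enough intersection theory, for instance Deligne cohomology. Wu \cite{Wu} proved that the finer theory
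$$A(X)=\bigoplus_k A^k(X),\qquad A^k(X)=H^{k,k}_{BC}(X,\Lambda),$$
introduced by Schweitzer \cite{Sch}, has the required properties. This note gives a simpler proof of Wu's theorem, for the same product and the same Gysin maps.

We list the axioms with the numbering of \cite{Wu}, and indicate where each is proved.

\medskip
\noindent\textbf{Axiom A} (Chern classes for vector bundles)
\begin{enumerate}
\item[(1)] $A$ is a contravariant functor to commutative graded $\Lambda$-algebras (cf.\ Proposition \ref{ring}).
\item[(2)] There is a natural homomorphism $c_1:\Pic(X)\to A^1(X)$ (cf.\ Definition \ref{c1}).
\item[(3)] For a bundle $E$ of rank $r$ and $h=c_1(\cO_E(1))$, the classes $1,h,\dots,h^{r-1}$ are a basis of $A(\PP(E))$ over $A(X)$ (cf.\ Proposition \ref{pbf}).
\item[(4)] The restriction $A(X\times\PP^1)\to A(X)$ to $X\times\{u\}$ does not depend on $u$ (cf.\ Proposition \ref{pbf}).
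\item[(5)] In short exact sequences of bundles, the total Chern class is multiplicative and $\ch$ is additive (cf.\ Proposition \ref{whitney}). For $\Lambda=\Z$, read $k!\,\ch_k$ for $\ch$.
\end{enumerate}

\noindent\textbf{Axiom B} (Intersection theory)

Proper maps $f:X\to Y$ have functorial Gysin maps $f_*:A^k(X)\to A^{k-d}(Y)$, where $d=\dim X-\dim Y$, with the following properties.
\begin{enumerate}
\item[(1)] $f_*(x\cdot f^*y)=f_*x\cdot y$ (cf.\ Proposition \ref{ring}).
\item[(2)] Let $Z$ be compact, with projections $q:X\times Z\to X$ and $p:Y\times Z\to Y$. Then $g^*q_*=p_*(g\times\id)^*$ for a closed immersion $g:Y\to X$ (cf.\ Proposition \ref{fibre}, for any $g$).
\item[(3)] Let $g:X'\to X$ be a surjective map of compact manifolds and $i:D\to X$ a smooth divisor, such that $g^*D=\sum m_aD_a$ has simple normal crossings. Then $g^*i_*=\sum m_a\,i_{a*}g_a^*$, where $i_a:D_a\to X'$ and $g_a:D_a\to D$ are the natural maps (cf.\ Proposition \ref{mult}).
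\item[(4)] If compact submanifolds $Y,Z$ of $X$ meet transversally along $W$, then $i_Y^*i_{Z*}=i_{W/Y*}i_{W/Z}^*$ (cf.\ Proposition \ref{excess}).
\item[(5)] For a smooth hypersurface $i:Y\to X$, one has $i^*i_*\alpha=\alpha\cdot c_1(N_{Y/X})$ (cf.\ Proposition \ref{excess}).
\item[(6)] The Hirzebruch-Riemann-Roch formula holds for all $(\PP^n,\cO(m))$ (cf.\ Proposition \ref{hrr}).
\item[(7)] Let $p:\tX\to X$ be the blow-up of a submanifold $i:Z\to X$ of codimension $r\geq2$, with exceptional divisor $j:E\to\tX$ and projection $q:E\to Z$. Then $p^*$ is injective and $j^*$ induces an isomorphism $A(\tX)/p^*A(X)\cong A(E)/q^*A(Z)$ (cf.\ Proposition \ref{blowup}). Moreover, with $Q=q^*N_{Z/X}/N_{E/\tX}$,
$$p^*i_*\alpha=j_*\big(q^*\alpha\cdot c_{r-1}(Q)\big)$$
(cf.\ Proposition \ref{excess}).
\end{enumerate}

\begin{mythm}[Wu]\label{main}
The ring $\bigoplus_kH^{k,k}_{BC}(X,\Q)$ satisfies Axioms A and B. The ring $\bigoplus_kH^{k,k}_{BC}(X,\Z)$ satisfies all of them except B\,(6), whose statement needs denominators.
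\end{mythm}

Grivaux's construction, which we do not repeat, then gives the same consequence as in \cite{Wu}.

\begin{mycor}
On compact manifolds, the Chern character of vector bundles in rational Bott-Chern cohomology extends to the Grothendieck ring of coherent sheaves. The extension commutes with pull-backs and satisfies the Riemann-Roch-Grothendieck formula for projective morphisms.
\end{mycor}

The proof in \cite{Wu} computes with several cup products and homotopies, and defines cycle classes in cohomology with supports. It then reduces their pull-back formulas to those of Deligne cohomology \cite{EV}, refers to \cite{Gri} for B\,(4) and B\,(5), and uses the global Dolbeault blow-up theorem. Two changes let us dispense with all of this.

First, we replace the Bott-Chern complex by a complex of forms on $X\times[-1,1]$ with conditions at three values of the parameter. The ring axioms and the projection formula become the usual identities for forms and currents. Second, for a submanifold $i:Z\to X$, we describe $i_*\alpha$ by pull-backs alone (Lemma \ref{key}). This description can be pulled back, which gives B\,(3), B\,(4), B\,(5) and the excess formula in B\,(7). The only cycle class we compute is that of a smooth divisor.

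Both devices have precedents. The first is a Thom-Whitney complex; see \cite{BG} for its use, with forms and currents, in real Deligne cohomology. The second rests on deformation to the normal cone \cite{Fu}, and is the idea by which Tang \cite{Ta} defines Gysin maps in $\PP^1$-motivic homotopy theory. From \cite{Wu} we keep the push-forward by locally integral currents, adapted there from \cite{EZ}, the idea of tensoring with such currents on the fibre in Proposition \ref{fibre}, and the cut logarithm in Lemma \ref{divisor}. Section 5 follows Grothendieck \cite{Gro}. Proposition \ref{blowup} uses the relative sheaves of \cite{RYY,CY}; a derived blow-up formula without compactness is proved in \cite{LR}. The proof below quotes only classical facts, which are stated where they are needed.

Section two introduces the complexes and the Gysin maps, and Section three the product. Section four computes the class of a divisor. Section five treats vector bundles. Section six treats blow-ups and completes the proof.

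\section{Definition of the complexes and of the Gysin maps}

In this section we construct pull-backs and push-forwards, and prove Axiom B\,(2). By definition $A^k(X)=\HH^{2k}(X,\cS(k))$, where
$$\cS(k):\quad\Lambda\xrightarrow{(1,1)}\cO\oplus\overline{\cO}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{k-1}\oplus\overline{\Omega}{}^{k-1}$$
starts in degree $0$, and $\cS(k)=\Lambda$ for $k\leq0$. This is the complex of \cite{Sch,Wu} after dividing by $(2\pi\sqrt{-1})^k$ and changing the sign of the antiholomorphic terms. We also write $H^m(X,k)=\HH^m(X,\cS(k))$.

Let $\cE\subset\cD$ be the complexes of sheaves of smooth complex forms and of currents. Let $F^k$ and $\bF^k$ denote their parts of types $(p,q)$ with $p\geq k$ and with $q\geq k$ respectively. We use three classical facts.
\begin{enumerate}
\item[(F1)] The Poincar\'e and Dolbeault-Grothendieck lemmas hold for forms and for currents. In particular $\cE\to\cD$ is a quasi-isomorphism on each $F^k$ and each $\bF^k$.
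\item[(F2)] Locally integral currents form a soft resolution $\cI_\Z\subset\cD$ of $\Z$. They are preserved by proper push-forward, and by pull-back along the projection of a product (\cite[\S\S4.1, 4.2, 4.4]{Fe}, \cite[\S2.1]{Ki}).
\item[(F3)] On a manifold, the tensor product of a soft torsion-free sheaf with any abelian sheaf is soft. For a proper map $q$, the stalks of $R^mq_*$ are the cohomology groups of the fibres (\cite[Lemma 3.1.2, Proposition 2.6.7]{KS}).
\end{enumerate}
Thus $\cI=\cI_\Z\otimes\Lambda\subset\cD$ is a soft resolution of $\Lambda$. It is also preserved by proper push-forward, because denominators are bounded near a compact fibre.

Let $R$ be the algebra of smooth complex forms on $[-1,1]$, with coordinate $t$. A section of $\cE\otimes_\C R$ or of $\cD\otimes_\C R$ is written $\omega=a(t)+b(t)\wedge dt$. Each evaluation $\omega|_t=a(t)$ is a morphism of complexes.

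\begin{mydef}
For $k\in\Z$, we define complexes of sheaves on $X$ by
\begin{align*}
\cB(k)&=\{\omega\in\cE\otimes R:\ \omega|_0\in\Lambda,\ \ \omega|_1\in F^k,\ \ \omega|_{-1}\in\bF^k\},\\
\cB'(k)&=\{\omega\in\cD\otimes R:\ \omega|_0\in\cI,\ \ \omega|_1\in F^k,\ \ \omega|_{-1}\in\bF^k\}.
\end{align*}
Here $\Lambda\subset\cE$ is the constant sheaf, in degree $0$.
\end{mydef}

\begin{mylem}\label{model}
The complexes $\cB(k)$ and $\cS(k)$ are quasi-isomorphic, compatibly with pull-back of forms. The inclusion $\cB(k)\to\cB'(k)$ is a soft resolution.
\end{mylem}

\begin{proof}
Let $\cC(k)$ be the complex obtained from $\cS(k)$ by replacing $\Omega^{<k}$ and $\overline\Omega{}^{<k}$ with $\cE/F^k$ and $\cE/\bF^k$. The inclusion $\cS(k)\to\cC(k)$ is a quasi-isomorphism by (F1). Define $\epsilon:\cB(k)\to\cC(k)$ by $\epsilon(\omega)=\omega|_0$ in degree $0$, and in positive degrees by
$$\epsilon(a+b\wedge dt)=\Big(\int_1^0b\,dt,\ \int_{-1}^0b\,dt\Big).$$
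It commutes with pull-backs, and with $d$ by the fundamental theorem of calculus.

Both complexes surject onto $\Lambda$, so it suffices to compare the kernels. For $V\subset\{-1,0,1\}$, let $R_V\subset R$ be the kernel of evaluation on $V$. The kernel of $\cB(k)\to\Lambda$ is $\bigoplus\cE^{p,q}\otimes R_{V(p,q)}$, where $V(p,q)$ consists of $0$, of $1$ if $p<k$, and of $-1$ if $q<k$. For $0\in V$, integration from the other points of $V$ to $0$ is a quasi-isomorphism $R_V\to\C^{V\smallsetminus\{0\}}[-1]$. Filtering both kernels by $p+q$ shows that $\epsilon$ is a quasi-isomorphism.

Put $R_\circ=R_{\{-1,0,1\}}$. The three evaluations give an exact sequence
\begin{equation}\label{ev}
0\to\cE\otimes R_\circ\to\cB(k)\to\Lambda\oplus F^k\cE\oplus\bF^k\cE\to0,
\end{equation}
and a similar one for $\cB'(k)$, with $\cD,\cI$ in place of $\cE,\Lambda$. By (F1) and (F2), $\cB(k)\to\cB'(k)$ is a quasi-isomorphism. The terms of $\cB'(k)$ are extensions of soft sheaves, hence soft.
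\end{proof}

Pull-back of forms defines $f^*$ for every map $f:X\to Y$. If $f$ is proper of relative dimension $d$, push-forward of currents, with $t$ as a parameter, is a morphism of complexes
\begin{equation}\label{push}
f_*\cB'_X(k)\to\cB'_Y(k-d)[-2d].
\end{equation}
On global sections it defines functorial Gysin maps $f_*:H^m(X,k)\to H^{m-2d}(Y,k-d)$. These are the maps of \cite{Wu}, since evaluation and integration in $t$ commute with push-forward.

Evaluation at $0$ sends $x\in A^k(X)$ to a class $x_{\rm top}\in H^{2k}(X,\Lambda)$. It also commutes with push-forward, and it identifies $A^0$ with $H^0(\,\cdot\,,\Lambda)$. Therefore, for $x\in A^d(X)$, the locally constant function $f_*x$ is given at a regular value $y$ of $f$ by
\begin{equation}\label{degree}
(f_*x)(y)=\int_{f^{-1}(y)}x_{\rm top}.
\end{equation}

\begin{myprop}\label{fibre}
Axiom B\,(2) holds for every map $g:Y\to X$.
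\end{myprop}

\begin{proof}
Put $d=\dim Z$ and $\cM_X=\cB_{X\times Z}(k)\otimes_\Lambda\pr_Z^{-1}\cI_Z$. Since $\cI_Z$ is a bounded flat resolution of $\Lambda$, the map $\omega\mapsto\omega\otimes1$ is a quasi-isomorphism from $\cB_{X\times Z}(k)$ to $\cM_X$. By (F3), the terms of $\cM_X$ are soft on the fibres of $q$, hence $q_*$-acyclic. So
$$A^k(X\times Z)=\HH^{2k}(X,q_*\cM_X),$$
and the pull-back by $G=g\times\id$ is induced by $\omega\otimes T\mapsto G^*\omega\otimes T$. The morphism $\cM_X\to\cB'_{X\times Z}(k)$, $\omega\otimes T\mapsto\omega\wedge\pr_Z^*T$, extends the inclusion of $\cB_{X\times Z}(k)$. Hence its composite with \eqref{push},
$$I_X:q_*\cM_X\to\cB'_X(k-d)[-2d],$$
induces the Gysin map $q_*$.

Let $s$ be a germ of $q_*\cM_X$. As $Z$ is compact, we can write $s=\sum_b\omega_{ab}\otimes T_{ab}$ on $U\times V_a$, where $U\subset X$ is a small ball and $(V_a)$ is a finite open cover of $Z$. With a subordinate partition of unity $(\chi_a)$,
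$$I_X(s)=\sum_{a,b}q_*\big(\chi_a\,\omega_{ab}\wedge\pr_Z^*T_{ab}\big).$$
Each term is obtained by applying a fixed current, in the variables of $Z$, to a smooth form. Thus $I_X(s)$ is smooth, and $g^*I_X(s)=I_Y(G^*s)$. Since the $\omega_{ab}|_0$ are locally constant, $I_X(s)|_0$ is a constant function. It lies in $\cI$, hence in $\Lambda$. So $I_X$ takes values in $\cB_X(k-d)[-2d]$ and commutes with pull-back. Passing to hypercohomology gives the result.
\end{proof}

\section{Multiplication of Bott-Chern classes}

In this section we prove Axioms A\,(1) and B\,(1). The wedge product respects the conditions at $t=0,1,-1$, so it gives morphisms of complexes
$$\cB(k)\otimes\cB(l)\to\cB(k+l),\qquad\cB(k)\otimes\cB'(l)\to\cB'(k+l).$$

\begin{myprop}\label{ring}
The wedge product makes $\bigoplus_{m,k}H^m(X,k)$ a $\Lambda$-algebra, graded-commutative in $m$, and pull-backs are algebra morphisms. For proper $f$ one has $f_*(f^*y\cdot x)=y\cdot f_*x$.
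\end{myprop}

\begin{proof}
The first assertions already hold for the sheaf of differential graded algebras $\bigoplus_k\cB(k)$. The identity $f_*(f^*\omega\wedge T)=\omega\wedge f_*T$ says that \eqref{push} is linear over $\bigoplus_k\cB_Y(k)$, which gives the last one.
\end{proof}

We check that this is the usual product. Let $k,l\geq1$; classes of $A^0$ simply act as locally constant scalars. Write a section of $\cS(k)$ as $(c,u,v)$, with $c\in\Lambda$, $u$ holomorphic and $v$ antiholomorphic. Let $\delta$ be $d$ on the last term of the complex and $0$ on the others. In our normalisation, the product $\cS(k)\otimes\cS(l)\to\cS(k+l)$ of \cite{Sch} and \cite[Definition 7]{Wu} is
\begin{equation}\label{cup}
(c,u,v)\cup(c',u',v')=\big(cc',\ cu'+u\wedge\delta u',\ vc'+(-1)^k\delta v\wedge v'\big).
\end{equation}
Choose a smooth real function $\psi(t)$ equal to $1$ near $0$ and to $0$ at $\pm1$. Put
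$$\sigma_\psi(c,u,v)=c\psi+u\wedge d\psi+(-1)^k(1-\psi)\,\delta u\qquad\text{for }t\geq0,$$
and use the same formula with $v$ for $t\leq0$. Then $\sigma_\psi:\cS(k)\to\cB(k)$ commutes with $d$, and $\epsilon\sigma_\psi$ is the inclusion $\cS(k)\subset\cC(k)$. Let $\phi$ be a second such function and $\lambda=\int_1^0\psi\,d\phi$. The holomorphic component of $\epsilon\big(\sigma_\psi(c,u,v)\wedge\sigma_\phi(c',u',v')\big)$ is
$$\lambda\,(cu'+u\wedge\delta u')+(1-\lambda)\,(uc'+(-1)^k\delta u\wedge u').$$
(This is Beilinson's family of products, cf.\ \cite[\S3]{EV}.) The antiholomorphic component is given by the same expression in $v,v'$, with $\lambda=\int_{-1}^0\psi\,d\phi$. Choose the functions so that, on the support of $d\phi$, we have $\psi=1$ for $t>0$ and $\psi=0$ for $t<0$. The result is exactly \eqref{cup}.

\section{Cohomology class of a divisor}

In this section we prove Axiom A\,(2) and relate $c_1$ to the Gysin maps. The only cohomology sheaf of $\cS(1)$ is $\cH=(\cO\oplus\overline\cO)/\Lambda$, in degree $1$. Hence $A^1(X)\cong H^1(X,\cH)$, naturally in $X$. Explicitly, a closed global section of $\cB'(1)$ of degree $2$ has local primitives $\eta_j$, and it corresponds to the cocycle $(\eta_l-\eta_j)_{jl}$ with values in $\cH^1(\cB'(1))\cong\cH$.

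\begin{mydef}\label{c1}
Let $L$ be a line bundle with local frames $e_l=g_{jl}e_j$. The class $c_1(L)$ is the image of the cocycle $(g_{jl})$ under the homomorphism $\cO^*\to\cH$ which sends $\exp(2\pi\sqrt{-1}\,w)$ to $(w,\bar w)$.
\end{mydef}

This is the class of \cite{Sch}. It is clearly additive and natural. Up to sign, its images under the evaluations at $0$, $1$ and $-1$ give the usual first Chern classes in $H^2(X,\Lambda)$, $H^1(X,\Omega^1)$ and $H^1(X,\overline\Omega{}^1)$, as one reads off from $\sigma_\psi$. The next lemma, applied to a point of $\PP^1$, shows that the first sign is $+$.

\begin{mylem}\label{divisor}
For a smooth hypersurface $i:D\to X$, one has $i_*1=c_1(\cO(D))$.
\end{mylem}

\begin{proof}
The class $i_*1$ is represented by the current $[D]$, constant in $t$. Choose local equations $s_j$ of $D$, each a coordinate or $1$, so that $g_{jl}=s_j/s_l$. With the principal branch of the logarithm, put
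$$w_j=\frac{\log s_j}{2\pi\sqrt{-1}},\qquad\theta_j=\frac{ds_j}{2\pi\sqrt{-1}\,s_j},\qquad\Gamma_j=\theta_j-dw_j .$$
Since $w_j$ jumps by $1$ across the cut $\{s_j\leq0\}$, the current $\Gamma_j$ is integration over this cut. It is real and locally integral, and $d\Gamma_j=d\theta_j=[D]$ by Cauchy's formula.

For a locally integrable function $w$, let $\langle w\rangle$ be $(\psi-1)w$ for $t\geq0$ and $(\psi-1)\bar w$ for $t\leq0$. The values of $\eta_j=\Gamma_j-d\langle w_j\rangle$ at $0,1,-1$ are $\Gamma_j,\theta_j,\bar\theta_j$. So $\eta_j$ is a primitive of $[D]$ in $\cB'(1)$.

Locally $w_j-w_l=w+n$, where $w$ is holomorphic with $\exp(2\pi\sqrt{-1}\,w)=g_{jl}$, and $n$ is bounded and integer valued. As $dn=\Gamma_l-\Gamma_j$, the function $n$ is a locally integral current, so $\psi n\in\cB'(1)$. Now
$$\eta_l-\eta_j=dn+d\langle w+n\rangle=\sigma_\psi(0,w,\bar w)+d(\psi n),$$
whose class in $\cH$ is $(w,\bar w)$.
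\end{proof}

\begin{mylem}\label{special}
Let $(\rho,u):M\to X\times\PP^1$ be a proper modification which is an isomorphism over $u\neq0$, and let $\iota:X\to M$ be the fibre $u=\infty$. Suppose that the divisor $u=0$ is a finite sum $\sum n_aG_a$ with each $G_a$ smooth. Then, for $\gamma\in A(M)$,
$$\iota^*\gamma=\sum n_a\,(\rho|_{G_a})_*(\gamma|_{G_a}).$$
\end{mylem}

\begin{proof}
The two fibres are linearly equivalent, so $\iota_*1=\sum n_a\,i_{G_a*}1$ by Lemma \ref{divisor}. Multiply by $\gamma$, use the projection formula, and apply $\rho_*$, noting that $\rho\iota=\id$.
\end{proof}

\section{Chern classes of vector bundles}

In this section we prove the rest of Axiom A, and Axiom B\,(6). Let $E$ be a bundle of rank $r\geq1$, let $\pi:\PP(E)\to X$ be its bundle of lines, and put $h=c_1(\cO_E(1))$. For the convention with hyperplanes, replace $E$ by its dual.

\begin{myprop}\label{pbf}
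For all $m,k$, the map
$$\bigoplus_{s=0}^{r-1}H^{m-2s}(X,k-s)\to H^m(\PP(E),k),\qquad(x_s)\mapsto\sum\pi^*x_s\cdot h^s,$$
is bijective. In particular Axioms A\,(3) and A\,(4) hold.
\end{myprop}

\begin{proof}
Consider the sequence \eqref{ev}, the sequence
$$0\to F^{k+1}\cE\to F^k\cE\to\cE^{k,\bullet}[-k]\to0,$$
and its conjugate. Summed over $k$, these are sequences of differential graded modules over $\bigoplus_k\cB(k)$. Their long exact sequences therefore commute with $\pi^*$ and with multiplication by $h$. We use the five lemma, and descending induction on $k$ for $F^k$ and $\bF^k$, which vanish for large $k$. It remains to prove the analogous assertion for $\Lambda$, for $\cE\otimes R_\circ$, and for Dolbeault cohomology and its conjugate.

On $\cE\otimes R_\circ\simeq\C^2[-1]$, the class $h$ acts through the algebra $\cE\otimes R\simeq\C$, hence as $h_{\rm top}$. So the first two cases are the topological Leray-Hirsch theorem. In the Dolbeault case, the map comes from a morphism $\bigoplus_s\Omega_X^{k-s}[-s]\to R\pi_*\Omega^k_{\PP(E)}$. Over a Stein open set trivialising $E$, this is a quasi-isomorphism by the K\"unneth formula, because $\bigoplus_{p,q} H^q(\PP^{r-1},\Omega^p)=\C[h]/(h^r)$. This proves the first assertion, hence A\,(3).

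Every class on $X\times\PP^1$ is thus $\pi^*x_0+\pi^*x_1\cdot h$. Its restriction to $X\times\{u\}$ is $x_0$, since $\cO(1)$ is trivial there.
\end{proof}

\begin{mydef}\label{chern}
The Chern classes $c_s(E)\in A^s(X)$ are determined by $c_0(E)=1$ and $\sum_{s=0}^r\pi^*c_s(E)\,h^{r-s}=0$. They vanish for $s>r$.
\end{mydef}

By uniqueness, they commute with pull-backs.

\begin{myprop}\label{whitney}
Axiom A\,(5) holds.
\end{myprop}

\begin{proof}
Pull-back to a flag bundle is injective by Proposition \ref{pbf}. So it suffices to prove $c(E)=\prod_a(1+c_1(L_a))$ when $E$ is filtered with line bundle quotients $L_1,\dots,L_r$. Indeed this also gives $k!\,\ch_k(E)=\sum_a c_1(L_a)^k$.

We must show that $\prod_a(h+\pi^*c_1(L_a))=0$. This is clear for $r=1$. For $r>1$, let $E'$ be the kernel of $E\to L_r$. The hypersurface $j:\PP(E')\to\PP(E)$ is the zero divisor of $\cO_E(-1)\to\pi^*L_r$. With $x=\prod_{a<r}(h+\pi^*c_1(L_a))$, Lemma \ref{divisor} and the projection formula give $(h+\pi^*c_1(L_r))\,x=j_*j^*x$. By induction $j^*x=0$.
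\end{proof}

\begin{myprop}\label{hrr}
Axiom B\,(6) holds for $\Lambda=\Q$.
\end{myprop}

\begin{proof}
On a point, $\cS(k)$ lives in degrees $0$ and $1$, so $A(\mathrm{pt})=A^0(\mathrm{pt})=\Q$. By \eqref{degree} and the Euler sequence, the push-forward of $\ch(\cO(m))\Td(\PP^n)$ is the coefficient of $h^n$ in $e^{mh}\big(h/(1-e^{-h})\big)^{n+1}$. Written as a residue in $y=1-e^{-h}$, this is the coefficient of $y^n$ in $(1-y)^{-m-1}$, namely $\binom{m+n}{n}=\chi(\PP^n,\cO(m))$.
\end{proof}

\section{Blow-ups and excess formulas}

In this section we prove Axioms B\,(3), (4), (5) and (7). Let $i:Z\to X$ be a submanifold of codimension $r\geq1$, with normal bundle $N$. We use the notation $p,j,q,E$ of Axiom B\,(7).

\begin{myprop}\label{blowup}
The map $p^*$ is injective, and the sequence
$$0\to A(X)\xrightarrow{(p^*,\,i^*)}A(\tX)\oplus A(Z)\xrightarrow{j^*-q^*}A(E)\to0$$
is exact. In particular $j^*$ induces $A(\tX)/p^*A(X)\cong A(E)/q^*A(Z)$.
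\end{myprop}

\begin{proof}
Since $p_*1=1$, the projection formula gives $p_*p^*=\id$ on every $H^m(X,k)$. Let $\cN$ and $\tilde\cN$ be the kernels of the surjections $\cS_X(k)\to i_*\cS_Z(k)$ and $\cS_{\tX}(k)\to j_*\cS_E(k)$. We claim that $\cN\to Rp_*\tilde\cN$ is a quasi-isomorphism. Granting this, the two long exact sequences combine into a Mayer-Vietoris sequence
$$\cdots\to H^m(X,k)\to H^m(\tX,k)\oplus H^m(Z,k)\to H^m(E,k)\to\cdots,$$
whose connecting maps vanish because $p^*$ is injective.

We check the claim term by term. For the term $\Lambda$, both kernels are extensions by zero from $X\smallsetminus Z=\tX\smallsetminus E$, and (F3) applies. By conjugation, it remains to treat a term $\Omega^l$.

Take local coordinates $(y,z_1,\dots,z_r)$ with $Z=\{z=0\}$. The kernel of $\Omega_X^l\to i_*\Omega_Z^l$ consists of the forms $\sum f_{IJ}\,dy_I\wedge dz_J$ whose coefficients $f_{I\emptyset}$ lie in the ideal $\cJ_Z$ of $Z$. In the chart $z_1=e$, $z_a=ev_a$ of $\tX$, the forms $dy_b$ and $dz_a/e$ are a basis of $\Omega^1(\log E)$, and the kernel of restriction to $E$ is $e\,\Omega^l(\log E)$. The other charts are similar. Hence the kernel on $\tX$ is
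$$\bigoplus_{|I|+|J|=l}\cO\big((|J|-1)E\big)\,dy_I\wedge dz_J .$$
So we need $Rp_*\cO(-E)=\cJ_Z$, and $Rp_*\cO(bE)=\cO_X$ for $0\leq b<r$. These follow from the sequences $0\to\cO((b-1)E)\to\cO(bE)\to\cO_E(-b)\to0$ and the classical equalities $Rp_*\cO_{\tX}=\cO_X$, $Rq_*\cO_E=\cO_Z$, and $Rq_*\cO_E(-b)=0$ for $0<b<r$.
\end{proof}

Let $(\rho,u):M\to X\times\PP^1$ be the blow-up along $Z\times\{0\}$, and let $\iota:X\to M$ be the fibre $u=\infty$. The divisor $u=0$ is $P+\tX$, where $P=\PP(N\oplus\cO)$ is the exceptional divisor and $P\cap\tX=\PP(N)=E$ (cf.\ \cite[\S5.1]{Fu}). With $\pi:P\to Z$ the projection, put
$$\tau=\sum_{s=0}^r\pi^*c_s(N)\,h^{r-s}\in A^r(P).$$
Then
\begin{equation}\label{thom}
\tau|_E=0,\qquad h\tau=0,\qquad\pi_*\tau=1 .
\end{equation}
The first two relations are Definition \ref{chern} for $N$ and for $N\oplus\cO$, which have the same Chern classes. The third follows from \eqref{degree}.

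\begin{mylem}\label{key}
For every $\alpha\in A(Z)$ there is a class $\gamma\in A(M)$ with
$$\gamma|_P=\tau\cdot\pi^*\alpha,\qquad\gamma|_{\tX}=0 .$$
Every such class satisfies $\iota^*\gamma=i_*\alpha$.
\end{mylem}

\begin{proof}
Proposition \ref{blowup} for the blow-up $M$ gives $\gamma_0\in A(M)$ and $z\in A(Z)$ with $\gamma_0|_P=\tau\cdot\pi^*\alpha+\pi^*z$. Then $\gamma_0|_E=q^*z$ by \eqref{thom}. The same proposition for $\tX$ gives $x\in A(X)$ with $p^*x=\gamma_0|_{\tX}$ and $i^*x=z$. Take $\gamma=\gamma_0-\rho^*x$. For any such class, Lemma \ref{special} and \eqref{thom} give $\iota^*\gamma=i_*\pi_*(\tau\cdot\pi^*\alpha)=i_*\alpha$.
\end{proof}

The remaining axioms are obtained by pulling back $\gamma$.

\begin{myprop}\label{excess}
Let $g:X'\to X$ be a map such that the ideal $\cJ_Z\cO_{X'}$ is the ideal of a submanifold $i':Z'\to X'$, with normal bundle $N'$. Let $g':Z'\to Z$ be the induced map, and let $e$ be the rank of $Q=g'^*N/N'$. Then
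$$g^*i_*\alpha=i'_*\big(g'^*\alpha\cdot c_e(Q)\big).$$
In particular B\,(4), B\,(5) and the excess formula of B\,(7) hold.
\end{myprop}

\begin{proof}
Denote with primes the objects attached to $Z'\subset X'$. If $Z'$ has codimension $0$, this means $M'=X'\times\PP^1$, $P'=Z'$, $\tX'=X'\smallsetminus Z'$ and $\tau'=1$; the relations \eqref{thom} and the last assertion of Lemma \ref{key} still hold.

By the universal property of blow-ups, $g\times\id$ lifts to $\Phi:M'\to M$. It maps $\tX'$ to $\tX$, and it maps $P'$ to $P$ through the inclusion of bundles $N'\oplus\cO\subset g'^*N\oplus\cO$. The Whitney formula and $h'\tau'=0$ give
$$(\Phi|_{P'})^*\tau=\tau'\cdot\sum_s\pi'^*c_s(Q)\,h'^{\,e-s}=\tau'\cdot\pi'^*c_e(Q).$$
So $\Phi^*\gamma$ satisfies the two conditions of Lemma \ref{key} for the class $g'^*\alpha\cdot c_e(Q)$. Therefore
$$i'_*\big(g'^*\alpha\cdot c_e(Q)\big)=\iota'^*\Phi^*\gamma=g^*\iota^*\gamma=g^*i_*\alpha .$$

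For B\,(4), take $g=i_Y$, so that $Q=0$; the case where $Z$ has codimension $0$ is trivial. For B\,(5), take $g=i$, so that $Q=N$. For B\,(7), take $g=p$, so that $Z'=E$.
\end{proof}

\begin{myprop}\label{mult}
Axiom B\,(3) holds.
\end{myprop}

\begin{proof}
Take $Z=D$, with local equation $s$, and let $\gamma$ be as in Lemma \ref{key}. We first construct a lift $\Phi:M'\to M$ of $g\times\id$.

List the divisors $D_a$, each repeated $m_a$ times. Locally they have equations $z_1,\dots,z_m$, each equal to $1$ or to one of the coordinates of a chart of $X'$, and $g^*s$ is a unit times $z_1\cdots z_m$. Starting from $X'\times\PP^1$, blow up these divisors in turn, each regarded as a hypersurface of the strict transform $X'_0\cong X'$ of $X'\times\{0\}$. Call the result $M'$.

Put $u_0=u$. Step $l$ blows up the ideal $(z_l,u_{l-1})$. In the chart $u_{l-1}=z_lu_l$, which contains $X'_0$, we have
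$$u=z_1\cdots z_l\,u_l,\qquad(g^*s,u)=z_1\cdots z_l\cdot(z_{l+1}\cdots z_m,\ u_l).$$
In the other chart, the ideal $(g^*s,u)$ is generated by $u$. So this ideal is invertible on $M'$, and $\Phi$ exists. Each nonempty centre is cut out by two coordinates of a system in which $u$ is a monomial. Hence the divisor $u=0$ of $M'$ has simple normal crossings. It consists of $X'_0$ and of the strict transforms $G_{a,l}$, $1\leq l\leq m_a$, of the successive exceptional divisors over $D_a$. The map $\Phi$ sends $X'_0$ into $\tX$, where $\gamma$ vanishes, and sends $G_{a,l}$ into $P$.

Let $n_{a,l}$ be the multiplicity of $G_{a,l}$ in $u=0$. Let $\rho_{a,l}:G_{a,l}\to D_a$ be the projection, which has relative dimension $1$. Lemma \ref{special} for $\Phi^*\gamma$ and the projection formula give
$$g^*i_*\alpha=\sum_{a,l}n_{a,l}\;i_{a*}\big(d_{a,l}\cdot g_a^*\alpha\big),\qquad d_{a,l}=\rho_{a,l*}(\Phi|_{G_{a,l}})^*\tau\in A^0(D_a).$$
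We may compute $n_{a,l}$ and $d_{a,l}$ over the dense set of points of $D_a$ which lie on no other component. There $g^*s=z^{m_a}$ for a coordinate $z$, and $G_{a,l}$ is given by $z=0$ in the chart $u=z^lu_l$. Thus $n_{a,l}=l$. The fibre of $\rho_{a,l}$ is a projective line with coordinate $u_l$. It is mapped to a fibre of $P$ by
$$[g^*s:u]=[z^{m_a-l}:u_l]\quad\text{at }z=0 .$$
This map is constant for $l<m_a$ and is an isomorphism for $l=m_a$. Since $\tau$ has degree $1$ on the fibres of $P$, formula \eqref{degree} gives $d_{a,l}=0$ for $l<m_a$ and $d_{a,m_a}=1$. Hence $g^*i_*\alpha=\sum_a m_a\,i_{a*}g_a^*\alpha$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
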